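# A proof of the Regularity Conjecture for Euler elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morinelli and Neeb attach a standard subspace $V$ to an Euler element and an antiunitary representation $U$ of a Lie group $G$. The Regularity Conjecture asserts that $\bigcap_{g\in N}U(g)V$ is cyclic for some identity neighbourhood $N$. We prove it for all connected Lie groups, with $N$ independent of $U$. We also determine when $N$ can be replaced by an arbitrary compact set. The main tool is a holomorphic extension theorem for orbit maps, valid for all Lie groups and all Banach representations.

## 1. Introduction

Let $G$ be a connected finite-dimensional Lie group with Lie algebra $\mathfrak g$. An element $h\in\mathfrak g$ is an *Euler element* if $\operatorname{ad}h$ is non-zero and diagonalizable with eigenvalues in $\{-1,0,1\}$. It defines a grading $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}$ and an involution $\tau=e^{\pi i\operatorname{ad}h}$ of $\mathfrak g$.

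Call $(U,J)$ an *$h$-pair* if $U$ is a continuous unitary representation of $G$ on a Hilbert space $\mathcal H$ and $J$ is an antiunitary involution with
$$JU(\exp y)J=U(\exp\tau y)\qquad(y\in\mathfrak g).$$
If $\tau$ integrates to $G$, these are the antiunitary representations of $G\rtimes\{1,\tau\}$.

A closed real subspace $V\subset\mathcal H$ is *cyclic* if $V+iV$ is dense, and *standard* if in addition $V\cap iV=0$. The key idea of [MN21], extending [BGL], is that an Euler element can replace a wedge region of spacetime. Every $h$-pair defines the standard subspace
$$V=\operatorname{Fix}(J\Delta^{1/2}),\qquad \Delta^{-is/2\pi}=U(\exp sh).$$
For $\Omega\subset G$ put $V_\Omega=\bigcap_{g\in\Omega}U(g)V$. These intersections describe localization in regions smaller than a wedge.

**Regularity Conjecture** ([BN25, Introduction], [Ne, Conjecture 5.15]; posed as Question 2 in [MN24]). *For every $h$-pair there is an identity neighbourhood $N$ such that $V_N$ is cyclic.*

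### Previous results

The conjecture was known in the following cases.

* Reductive groups ([MN24], [Ne, Corollary 5.23]). This rests on work of Frahm, Neeb and Ólafsson [FNO], the Krötz–Stanton extension theorem [KS], and Simon's growth estimates [Si].
* Representations whose positive energy cone meets $\mathfrak g_1$ and $\mathfrak g_{-1}$ in generating cones, and semidirect products combining such a condition with a known case [MN24]. This includes the positive energy representations of the Poincaré group.
* The $ax+b$ group and the four-dimensional split oscillator group [BN25].

The general case was open, even for solvable groups.

### New results

**Theorem A.** *For every connected Lie group $G$ and every Euler element $h$, there is an identity neighbourhood $N$ such that $V_N$ is standard for all $h$-pairs.*

This is the converse of the Euler Element Theorem [MN24, Theorem 3.1]. That theorem concerns a unitary representation with discrete kernel and a standard subspace $V$ with $\Delta_V^{-is/2\pi}=U(\exp sh)$, where $h$ is non-central. It says that cyclicity of some $V_N$ forces $h$ to be an Euler element and $(U,J_V)$ to be an $h$-pair.

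Theorem A also implies that every $h$-pair carries a net on $G$ with the Reeh–Schlieder and Bisognano–Wichmann properties (Corollary 5).

The underlying analytic result does not need unitarity. Consider the two cases

**(i)** $h$ is an Euler element and $T=\pi/2$;

**(ii)** every eigenvalue $\lambda$ of $\operatorname{ad}h$ has $|\operatorname{Re}\lambda|\le1$, and $0<T<\pi/2$.

**Theorem B.** *Assume (i) or (ii), and fix a norm on $\mathfrak g$. There is $R>0$ such that every strongly continuous representation $U$ of $G$ on a complex Banach space has a dense set of vectors $v$ with the following properties. The map $s\mapsto U(\exp sh)v$ extends to a holomorphic map $z\mapsto v(z)$ on $|\operatorname{Im}z|<T$. Each $v(it)$ is an analytic vector for $G$, and*
$$\|dU(y)^kv(it)\|\le C_v\,\frac{k!\,(R|y|)^k}{(T-|t|)^{k+\dim G+1}}\qquad(y\in\mathfrak g,\ k\ge0,\ |t|<T).$$

The constant $\pi/2$ cannot be increased, already for the $ax+b$ group [BN24, §7]. For semisimple groups, extension up to $\pi/2$ is known for $K$-finite vectors of irreducible representations [KS, Si]. Theorem B reaches this constant for every Lie group.

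**Theorem C.** *Let $h$ be an Euler element and $\mathfrak r$ the solvable radical of $\mathfrak g$.*

*(a) If $[h,\mathfrak g]\subset\mathfrak r$, for instance if $G$ is solvable, then $V_\Omega$ is standard for every $h$-pair and every non-empty compact $\Omega\subset G$.*

*(b) Otherwise there is a finite set $\Omega\subset G$ such that $V_\Omega$ is non-cyclic for every $h$-pair with $\ker U$ discrete.*

### Method

The main new step is the construction of a $G$-invariant Stein domain around the strip $\{\exp zh:|\operatorname{Im}z|<T\}$ whose thickness decreases only linearly at the edges (§3). In §4 we obtain holomorphic approximate identities on this domain by correcting Gaussians with Hörmander's $L^2$ estimates. That technique comes from approximation on totally real sets [HW, Be]; see [DP] for $L^2$ methods on tubes around Lie groups. The passage from boundary values to standard subspaces in §5 follows the strategy of [FNO, BN24, BN25], and we prove it in full.

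Hilbert space scalar products are linear in the second variable. The letters $c,C$ denote positive constants that may change from line to line.

## 2. Preliminaries

In §§2–4 we assume (i) or (ii).

### 2.1. A reduction

To prove Theorems A and B, we may replace $(G,h)$ by $(\widetilde G\times\mathbb R,(h,1))$ and pull representations back along the open homomorphism $\widetilde G\times\mathbb R\to G$. This raises the dimension by one. In these proofs we therefore assume that
$$G\text{ is simply connected},\qquad \mathfrak g=\mathfrak m\oplus\mathbb Rh\ \text{ with }\mathfrak m\text{ an ideal}.$$
We write $n=\dim G$ for the new dimension.

### 2.2. Two families of quadratic forms

Let $A=\operatorname{ad}h|_{\mathfrak m}$. Write $\mathfrak m=\bigoplus_{\lambda\in[-1,1]}\mathfrak m_\lambda$, where $\mathfrak m_\lambda$ is the spectral subspace for the eigenvalues of $A$ with real part $\lambda$. Then $[\mathfrak m_\lambda,\mathfrak m_\mu]\subset\mathfrak m_{\lambda+\mu}$. Put
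$$\mathfrak s_\pm=\bigoplus_{\pm\lambda\ge0}\mathfrak m_\lambda,\qquad \mathfrak n_\pm=\bigoplus_{\pm\lambda<0}\mathfrak m_\lambda .$$
For each sign, $\mathfrak m=\mathfrak n_\pm\oplus\mathfrak s_\pm$ and $\mathfrak n_\pm$ is a subalgebra.

By the real Jordan normal form, $A|_{\mathfrak m_\lambda}=\lambda+A'+A''$, where $A'$ is semisimple with imaginary spectrum and $A''$ is nilpotent and commutes with $A'$. For any $\nu>0$ there is a scalar product for which the $\mathfrak m_\lambda$ are orthogonal, $A'$ is skew, and $\|A''\|\le\nu$. In case (i), $A'=A''=0$. In case (ii), choose $\nu$ with $e^{\pi\nu}-1<\cos T$.

Extend the scalar product to $\mathfrak g$, and let $(\cdot,\cdot)$ be its complex *bilinear* extension. For $z\in\mathbb C$ and $b\in(\mathfrak s_\pm)_{\mathbb C}$ define
$$Q_z^\pm(b)=e^{\pm z}(e^{-zA}b,e^{-zA}b)=\sum_\lambda e^{(\pm1-2\lambda)z}(e^{-zA''}b_\lambda,e^{-zA''}b_\lambda).$$

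**Lemma 1.** *There is $M\ge1$ with the following property. For each sign and each $|t|<T$ there are real operators $P_t,S_t,L_t$ on $\mathfrak s_\pm$, with $P_t,S_t$ symmetric, $M^{-1}\le P_t,S_t\le M$ and $\|L_t\|\le M$, such that*
$$\frac{\operatorname{Re}Q^\pm_{it}(\xi+ip\cos t)}{\cos t}=\big(P_t(\xi-L_tp),\xi-L_tp\big)-(S_tp,p)\qquad(\xi,p\in\mathfrak s_\pm).$$

*Proof.* On $\mathfrak s_\pm$ we have $|\pm1-2\lambda|\le1$, with equality in case (i). Let $b$ be real and $|t|\le T$. In case (i),
$$\operatorname{Re}Q_{it}^\pm(b)=\cos t\,|b|^2.$$
In case (ii),
$$\operatorname{Re}Q_{it}^\pm(b)\ge\big(\cos T-(e^{\pi\nu}-1)\big)|b|^2.$$
In both cases, therefore, the matrix of $Q^\pm_{it}$ has the form $\cos t\,P_t+iR_t$, where $P_t,R_t$ are real symmetric and continuous on the closed interval $[-T,T]$, and $P_t>0$.

The left side of the asserted identity equals
$$(P_t\xi,\xi)-2(R_tp,\xi)-\cos^2t\,(P_tp,p).$$
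Completing the square gives the identity, with $L_t=P_t^{-1}R_t$ and $S_t=R_tP_t^{-1}R_t+\cos^2t\,P_t$.

If $(S_tp,p)=0$, then $(\cos t\,P_t+iR_t)p=0$. Since $Q^\pm_{it}$ is non-degenerate, $p=0$. So $S_t>0$ on $[-T,T]$, and compactness gives $M$. ∎

### 2.3. The complex manifold $X$

Let $G_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$, and $\iota:G\to G_{\mathbb C}$ the natural homomorphism. It need not be injective. For a small open ball $B\subset\mathfrak m$ about $0$, put
$$X=G\times B\times\mathbb R,\qquad \Pi(x,u,t)=\iota(x)\exp(iu)\exp(ith),\qquad o=(e,0,0).$$
The differential of $\Pi$ is invertible at $o$. By equivariance under left translation in $x$ and translation in $t$, the map $\Pi$ is a local diffeomorphism on all of $X$ if $B$ is small.

Pull back to $X$ the complex structure of $G_{\mathbb C}$, a left invariant Hermitian metric $\omega$, and a non-zero left invariant holomorphic $n$-form $\Theta$. Put $\mu=i^{n^2}\Theta\wedge\overline\Theta$. The action $g\cdot(x,u,t)=(gx,u,t)$ preserves all these structures, and its orbits are maximally totally real. A continuous map into $X$ is holomorphic if its composition with $\Pi$ is.

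Let $\chi:G_{\mathbb C}\to\mathbb C$ be the holomorphic homomorphism with $d\chi(\mathfrak m)=0$ and $d\chi(h)=1$. Then $Z=\chi\circ\Pi$ is holomorphic and $\operatorname{Im}Z=t$. In particular, $t$ is pluriharmonic.

Let $\mathsf e(w)=(x(w),u(w),t(w))$ be the holomorphic chart at $o$ defined by $\Pi(\mathsf e(w))=\exp w$ for small $w\in\mathfrak g_{\mathbb C}$. For real $w$ we have $\mathsf e(w)=(\exp w,0,0)$. Since $w\mapsto(u(w),t(w))$ is a submersion vanishing on $\mathfrak g$, near $0$ we have
$$c|\operatorname{Im}w|\le|u(w)|+|t(w)|\le C|\operatorname{Im}w|.\tag{1}$$
We also put $\mathsf e(w,t)=(x(w),u(w),t(w)+t)$, so that $\Pi(\mathsf e(w,t))=\exp(w)\exp(ith)$.

For small $\alpha>0$ define
$$\ell(t)=T-|t|,\qquad K_\alpha=\{(u,t):|u|<\alpha\ell(t)\},\qquad X_\alpha=G\times K_\alpha .$$
The set $K_\alpha$ is a bounded convex double cone.

### 2.4. Two auxiliary functions

Put $\psi=|u|^2+t^2$, and let $u_j$ be orthonormal coordinates on $\mathfrak m$. Along $u=0$,
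$$i\partial\bar\partial\psi=2i\sum_j\partial u_j\wedge\bar\partial u_j+2i\,\partial t\wedge\bar\partial t .$$
This form is positive definite, because the level sets of $(u,t)$ are maximally totally real.

Let $d(x)$ be the distance from $e$ to $x$ in a left invariant Riemannian metric on $G$. Choose $0\le\varphi_0\in C_c^\infty(G)$ with left Haar integral $1$, and set
$$\sigma(x)=\int_G d(xg)\varphi_0(g)\,dg.$$
We have $|d(xg)-d(x)|\le d(g)$ and
$$\sigma(xy)-d(x)=\int_G\big(d(xg)-d(x)\big)\varphi_0(y^{-1}g)\,dg .$$
Hence the functions $y\mapsto\sigma(xy)-d(x)$ are bounded in $C^2$ on compact sets, uniformly in $x$. In particular, $\sigma-d$ is bounded and $\sigma$ is proper.

Regard $\sigma$ as a function on $X$. By $G$-invariance of $\omega$ and compactness, we may shrink $B$ so that
$$i\partial\bar\partial\psi\ge c\,\omega,\qquad -C\omega\le i\partial\bar\partial\sigma\le C\omega\qquad\text{on }G\times B\times[-T,T].\tag{2}$$

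## 3. An invariant Stein domain

**Proposition 2.** *There are $\alpha>0$, a closed ball $B'\subset B$ and a $G$-invariant Stein domain $D$ with*
$$X_{2\alpha}\subset D\subset G\times B'\times(-T,T).$$

*Proof.* **Step 1: local holomorphic functions.** Let $Y\subset X$ be the set of $q=(x,u,t)$ with $(x,u)$ in a small fixed open neighbourhood of $(e,0)$ and $t$ arbitrary. For $q\in Y$, the element
$$\Pi(q)\exp(-Z(q)h)=\iota(x)\exp(iu)\exp\big(-\chi(\iota(x))h\big)$$
lies in $\ker\chi$ and is close to $e$. For each sign it can therefore be written uniquely as $\exp(a_\pm)\exp(b_\pm)$, with small $a_\pm\in(\mathfrak n_\pm)_{\mathbb C}$ and $b_\pm\in(\mathfrak s_\pm)_{\mathbb C}$. These depend holomorphically on $q$.

Let $\varepsilon>0$ be small, to be fixed in Step 2, and put $\rho=\varepsilon^2/(4M)$. On $Y$ define
$$F_\pm=\rho\,e^{\pm Z}+Q^\pm_Z(b_\pm),\qquad H_\pm=e^{\mp\operatorname{Re}Z}\operatorname{Re}F_\pm .$$
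The function $F_\pm$ is holomorphic. Hence
$$-\log H_\pm=\pm\operatorname{Re}Z-\log\operatorname{Re}F_\pm$$
is plurisubharmonic wherever $H_\pm>0$.

Replace $q$ by $\exp(y)\exp(sh)\cdot q$, with $y\in\mathfrak n_\pm$ and $s\in\mathbb R$ small. Since $\mathfrak n_\pm$ is an $A$-invariant subalgebra, $(b_\pm,Z)$ changes to $(e^{sA}b_\pm,Z+s)$. So $F_\pm$ is multiplied by $e^{\pm s}$, and
$$H_\pm(\exp(y)\exp(sh)\cdot q)=H_\pm(q).\tag{3}$$

**Step 2: minimizing over the remaining directions of $G$.** For $|t|<T$ and $|u|\le\varepsilon\cos t$ put
$$m_\pm(u,t)=\min\{H_\pm(\exp\xi,u,t):\ \xi\in\mathfrak s_\pm,\ |\xi|\le2M\varepsilon\}.$$
These functions are continuous and bounded.

At $q=(\exp\xi,u,t)$ we have $Z=it$ and $\exp(\xi)\exp(iu)=\exp(a_\pm)\exp(b_\pm)$. Thus $b_\pm$ does not depend on $t$, and it equals $\xi$ when $u=0$. Writing $u_\pm$ for the orthogonal projection of $u$ to $\mathfrak s_\pm$, we obtain
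$$b_\pm=\xi+iu_\pm+O\big(|u|(|\xi|+|u|)\big).$$
Put $u=p\cos t$ with $|p|\le\varepsilon$. The error term is then $O(\varepsilon^2\cos t)$, so it changes $Q^\pm_{it}(b_\pm)$ by $O(\varepsilon^3\cos t)$. Lemma 1 gives
$$\frac{H_\pm(\exp\xi,p\cos t,t)}{\cos t}=\rho+\big(P_t(\xi-L_tp_\pm),\xi-L_tp_\pm\big)-(S_tp_\pm,p_\pm)+O(\varepsilon^3),\tag{4}$$
uniformly for $|t|<T$.

The second term on the right is non-negative. It vanishes at $\xi=L_tp_\pm$, which has norm at most $M\varepsilon$, and it is at least $M\varepsilon^2$ when $|\xi|=2M\varepsilon$. In particular,
$$\frac{m_\pm(p\cos t,t)}{\cos t}=\frac{\varepsilon^2}{4M}-(S_tp_\pm,p_\pm)+O(\varepsilon^3).$$
We can therefore fix $\varepsilon$ so small that $B'=\{|u|\le\varepsilon\}$ lies in $B$ and the following hold.

* **(a)** Every minimizing $\xi$ satisfies $|\xi|<2M\varepsilon$.
* **(b)** If $|p|\le\varepsilon/(4M)$, then $m_+>0$ and $m_->0$. Indeed, $(S_tp_\pm,p_\pm)\le\varepsilon^2/(16M)$.
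* **(c)** If $|p|=\varepsilon$, then $\min(m_+,m_-)<0$. Indeed, $|p_+|^2+|p_-|^2\ge\varepsilon^2$, so $(S_tp_\pm,p_\pm)\ge\varepsilon^2/(2M)$ for one of the signs.
* **(d)** The map $\mathfrak n_\pm\times\mathbb R\times\mathfrak s_\pm\to G$, $(y,s,\xi)\mapsto\exp(y)\exp(sh)\exp(\xi)$, is a local diffeomorphism at $(0,0,\xi)$ whenever $|\xi|\le2M\varepsilon$.

Regard $m_\pm$ as $G$-invariant functions of $(x,u,t)$. Let $D$ be the component of $o$ in the open set
$$\{|t|<T,\ \ |u|<\varepsilon\cos t,\ \ m_+>0,\ \ m_->0\}.$$
It is $G$-invariant. Since $\cos t\ge\frac2\pi\ell(t)$, (b) shows that $D\supset X_{2\alpha}$ for $\alpha=\varepsilon/(4\pi M)$.

**Step 3: $-\log m_\pm$ is plurisubharmonic on $D$.** Fix a sign and a point $q_0\in D$. By $G$-invariance we may assume $q_0=(\exp\xi_0,u_0,t_0)$, where $\xi_0$ is a minimizer for $(u_0,t_0)$.

By (a) and (d), every $q$ near $q_0$ has the form $\exp(y)\exp(sh)\cdot(\exp\xi,u,t)$, with $y,s$ small and $|\xi|<2M\varepsilon$. By (3), $H_\pm(q)\ge m_\pm(q)>0$, and $H_\pm(q_0)=m_\pm(q_0)$.

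So near $q_0$ the continuous function $-\log m_\pm$ has the plurisubharmonic minorant $-\log H_\pm$, with equality at $q_0$. It therefore satisfies the sub-mean value inequality on all small holomorphic discs centred at $q_0$. As $q_0$ was arbitrary, it is plurisubharmonic.

**Step 4: an exhaustion.** By (2) and Step 3, for large $C$ the function
$$-\log m_+-\log m_--\log(T^2-t^2)+\sigma+C\psi$$
is continuous and strictly plurisubharmonic on $D$. Each summand is bounded below. On a sublevel set, therefore, $x$ stays in a compact set, $|t|$ stays away from $T$, and $m_\pm$ stay away from $0$. By (c), no limit point of a sublevel set has $|u|=\varepsilon\cos t$. So the sublevel sets are compact in $D$.

A complex manifold with a continuous strictly plurisubharmonic exhaustion is Stein, by Richberg's smoothing theorem and Grauert's solution of the Levi problem [De, Chapters I and VIII]. ∎

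## 4. Holomorphic orbit maps

We use Hörmander's theorem in the following form. Let $\Psi$ be smooth on the Stein manifold $D$, with $i\partial\bar\partial\Psi\ge\omega$. Then for every compactly supported smooth $\bar\partial$-closed $(0,1)$-form $\beta$ there is a smooth function $r$ with $\bar\partial r=\beta$ and
$$\int_D|r|^2e^{-\Psi}d\mu\le C_n\int_D|\beta|_\omega^2\,e^{-\Psi}d\mu.\tag{5}$$
This is [De, Theorem VIII.6.1], applied to the $(n,1)$-form $\beta\wedge\Theta$ and the Kähler metric $i\partial\bar\partial\Psi$.

**Proposition 3.** *Let $U$ be a strongly continuous representation of $G$ on a complex Banach space $E$. Consider the holomorphic maps $\Phi:X_\alpha\to E$ satisfying*
$$\Phi(g\cdot q)=U(g)\Phi(q),\qquad \|\Phi(e,u,t)\|\le C_\Phi\,\ell(t)^{-n}.\tag{6}$$
*Their values $\Phi(o)$ are dense in $E$.*

*Proof.* Let $d_rg$ be a right Haar measure. The norm $\|U(g^{-1})\|$ grows at most exponentially in $d(g)$, and balls have at most exponential volume growth. So we can fix $\kappa>0$ with
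$$\int_Ge^{-\kappa\sigma(g)}\|U(g^{-1})\|\,d_rg<\infty.\tag{7}$$

**Gaussians.** Choose $\delta>0$ such that (1) holds on $\{|w|\le2\delta\}$ and $\mathsf e$ embeds this ball in $D$. Choose $\Lambda$ with $\Lambda\psi(\mathsf e(w))\ge4|\operatorname{Im}w|^2$ on the ball. Let $\vartheta\ge0$ be smooth, equal to $1$ on $|w|\le\delta$, and compactly supported in $|w|<2\delta$. Define $f_k\in C_c^\infty(D)$ by
$$f_k(\mathsf e(w))=c_k\,\vartheta(w)\,e^{-k(w,w)},$$
extended by zero, with $c_k>0$ chosen so that $\int_Gf_k(g\cdot o)\,d_rg=1$. Then $c_k=O(k^{n/2})$. The functions $g\mapsto f_k(g\cdot o)$ form a non-negative approximate identity supported in a fixed compact set.

We have $|e^{-k(w,w)}|^2=e^{-2k|w|^2+4k|\operatorname{Im}w|^2}$, and $\bar\partial f_k$ is supported in $\delta\le|w|\le2\delta$. Hence
$$|\bar\partial f_k|_\omega^2\le Ck^ne^{-2k\delta^2}e^{k\Lambda\psi}.\tag{8}$$

**Correction.** By (2), the weight $\Psi=k\Lambda\psi-2\kappa\sigma$ satisfies $i\partial\bar\partial\Psi\ge\omega$ for large $k$. By (5) and (8), there is $r_k$ with $\bar\partial r_k=\bar\partial f_k$ and
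$$\int_D|r_k|^2e^{-k\Lambda\psi+2\kappa\sigma}d\mu\le Ck^ne^{-2k\delta^2}.\tag{9}$$
The function $\tilde f_k=f_k-r_k$ is holomorphic on $D$. Since $\psi$ is bounded, it lies in $L^2(D,e^{2\kappa\sigma}\mu)$.

Every point $(x,u,t)\in X_\alpha$ is the centre of a coordinate ball of radius $c\,\ell(t)$ contained in $X_{2\alpha}\subset D$. Here we use $G$-translates of finitely many charts, so all constants are uniform, and $\sigma$ has uniformly bounded oscillation on these balls. The mean value inequality gives
$$|\tilde f_k(x,u,t)|\le C_k\,\ell(t)^{-n}e^{-\kappa\sigma(x)}\qquad\text{on }X_\alpha.\tag{10}$$

**The correction is small on $G\cdot o$.** On a fixed ball about $0$ in $\mathbb C^n$, every smooth function $r$ satisfies
$$|r(0)|\le C\big(\|r\|_{L^2}+\|\bar\partial r\|_{L^\infty}\big).$$
This follows by averaging the Cauchy–Pompeiu formula over the linear discs centred at $0$.

Apply it to $w\mapsto r_k(g\cdot\mathsf e(w))$, on a ball so small that $\Lambda\psi(\mathsf e(w))\le\delta^2$. The first term is controlled by (9). The second is controlled by (8), and it vanishes for $g$ outside a fixed compact set. We obtain
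$$|r_k(g\cdot o)|\le Ck^{n/2}e^{-k\delta^2/2}e^{-\kappa\sigma(g)},\tag{11}$$
with $C$ independent of $k$ and $g$.

**Conclusion.** For $v\in E$ put
$$\Phi_k(q)=\int_G\tilde f_k(g\cdot q)\,U(g^{-1})v\,d_rg\qquad(q\in X_\alpha).$$
By (7) and (10), the integrand is dominated locally uniformly in $q$. So $\Phi_k$ is holomorphic and satisfies the bound in (6). Equivariance follows from right invariance of $d_rg$. Finally, (7), (11) and the approximate identity property give $\Phi_k(o)\to v$. ∎

**Proof of Theorem B.** Let $v=\Phi(o)$, with $\Phi$ as in Proposition 3. The curve $s+it\mapsto(\exp sh,0,t)$ is holomorphic. So $v(s+it)=\Phi(\exp sh,0,t)$ is the required extension.

By (1) and (6), there is $R>0$, independent of $U$, such that $w\mapsto\Phi(\mathsf e(w,t))$ is holomorphic and bounded by $C_v\ell(t)^{-n}$ on $|w|\le\ell(t)/R$. For real $w$ this map equals $U(\exp w)v(it)$. Hence $v(it)$ is an analytic vector, and Cauchy's inequalities give the stated estimate. ∎

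## 5. Proof of Theorem A

We are now in case (i), so $T=\pi/2$. Let $(U,J)$ be an $h$-pair, and let $\Phi:X_\alpha\to\mathcal H$ be a holomorphic map satisfying (6).

Fix a basis $(y^j)$ of $\mathfrak g$. For a smooth vector $\zeta\in\mathcal H^\infty$, let $\|\zeta\|_k$ be the maximum of $\|dU(y^{j_1})\cdots dU(y^{j_l})\zeta\|$ over all such products with $0\le l\le k$. Put $f_\zeta(q)=\langle\zeta,\Phi(q)\rangle$.

**Lemma 4.** *For $\zeta\in\mathcal H^\infty$, the function $f_\zeta$ extends continuously to $G\times\overline{K_\alpha}$, and*
$$|f_\zeta(x,u,t)|\le C\|U(x)^{-1}\zeta\|_{n+1}.$$

*Proof.* Let $Y_j$ be the vector field on $X$ generated by $y^j$, and $I$ the complex structure. The fields $Y_j,IY_j$ form a frame of $TX$. Equivariance and holomorphy give
$$Y_jf_\zeta=-f_{dU(y^j)\zeta},\qquad (IY_j)f_\zeta=-if_{dU(y^j)\zeta}.$$
The coordinate fields in $(u,t)$ are combinations of this frame with coefficients that are smooth on all of $X$. By induction and (6), every derivative of order at most $k$ of $f_\zeta(e,\cdot,\cdot)$ is bounded on $K_\alpha$ by $C_k\|\zeta\|_k\,\ell(t)^{-n}$. The exponent $n$ does not depend on $k$.

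For $(u,t)\in K_\alpha$ and $0\le\lambda\le1$ we have $\ell(\lambda t)\ge(1-\lambda)T$. Apply Taylor's formula of order $n$ to $\lambda\mapsto f_\zeta(e,\lambda u,\lambda t)$. The factor $(1-\lambda)^n$ in the integral remainder cancels the singularity, so $|f_\zeta(e,u,t)|\le C\|\zeta\|_{n+1}$.

In the same way, the first derivatives are bounded by $C\|\zeta\|_{n+2}$. So $f_\zeta(e,\cdot,\cdot)$ is Lipschitz on the convex set $K_\alpha$ and extends to its closure. Finally, $f_\zeta(x,u,t)=f_{U(x)^{-1}\zeta}(e,u,t)$, and $G$ acts continuously on $\mathcal H^\infty$. ∎

**Step 1: strips through nearby points.** For $y=y_1+y_0+y_{-1}\in\mathfrak g$, the grading gives
$$\operatorname{Im}\big(e^{i\theta\operatorname{ad}h}y\big)=\sin\theta\,(y_1-y_{-1}).\tag{12}$$
For $g=\exp y$ with $y$ small, and $z=s+i\theta$ with $0\le\theta\le\pi$, define
$$\gamma_g(z)=\exp(sh)\cdot\mathsf e\big(e^{i\theta\operatorname{ad}h}y,\ \theta-\tfrac\pi2\big).$$
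Then $\Pi(\gamma_g(z))=\exp(zh)\,\iota(g)\exp(-\tfrac{\pi i}2h)$. So $\gamma_g$ is holomorphic in the open strip.

We have $\sin\theta\le\ell(\theta-\frac\pi2)$. By (1) and (12), there is therefore a relatively compact open identity neighbourhood $N_0$ such that
$$\gamma_g(z)\in X_\alpha\qquad(g\in N_0,\ 0<\theta<\pi).$$
It depends only on $(G,h)$. The boundary values are
$$\gamma_g(s)=\big(\exp(sh)g,0,-\tfrac\pi2\big),\qquad \gamma_g(s+i\pi)=\big(\exp(sh)\tau(g),0,\tfrac\pi2\big),\tag{13}$$
where $\tau$ has been integrated to the simply connected group $G$. Also $\gamma_e(i\pi/2)=o$.

Fix a symmetric open identity neighbourhood $N$ with $NN\subset N_0$.

**Step 2: smeared boundary values.** For real $\varphi\in C_c^\infty(N_0)$, define $\eta_\varphi^\pm\in\mathcal H$ by
$$\langle\zeta,\eta^-_\varphi\rangle=\int\varphi(g)f_\zeta(g,0,-\tfrac\pi2)\,dg,\qquad \langle\zeta,\eta^+_\varphi\rangle=\int\varphi(g)f_\zeta(\tau(g),0,\tfrac\pi2)\,dg .$$
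Here $\zeta\in\mathcal H^\infty$ and $dg$ is left Haar measure. These vectors exist by Lemma 4, because $\zeta\mapsto\int\varphi(g)U(g)^{-1}\zeta\,dg$ maps $\mathcal H$ continuously into $\mathcal H^\infty$, and likewise with $\tau(g)$ in place of $g$.

If the translate $\varphi_a=\varphi(a^{-1}\,\cdot)$ is also supported in $N_0$, then
$$U(a)\eta^-_\varphi=\eta^-_{\varphi_a},\qquad U(\tau(a))\eta^+_\varphi=\eta^+_{\varphi_a}.\tag{14}$$

Define $\Gamma_\varphi$ on the closed strip by
$$\Gamma_\varphi(z)=\int\varphi(g)\,\Phi(\gamma_g(z))\,dg\qquad(0<\operatorname{Im}z<\pi),$$
$$\Gamma_\varphi(s)=U(\exp sh)\eta^-_\varphi,\qquad \Gamma_\varphi(s+i\pi)=U(\exp sh)\eta^+_\varphi .$$
It is holomorphic in the interior. For $\zeta\in\mathcal H^\infty$, Lemma 4 and (13) show that $\langle\zeta,\Gamma_\varphi(z)\rangle$ is continuous on the closed strip and is $O(e^{(n+1)|s|})$. By the Phragmén–Lindelöf principle, it is bounded by $\|\zeta\|\max_\pm\|\eta_\varphi^\pm\|$. Thus $\Gamma_\varphi$ is norm bounded, and hence weakly continuous on the closed strip.

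Let $\zeta\in\mathcal H$ have bounded spectral support for $\log\Delta$. The entire function $z\mapsto\langle\Delta^{i\bar z/2\pi}\zeta,\eta^-_\varphi\rangle$ agrees with $\langle\zeta,\Gamma_\varphi(z)\rangle$ on $\mathbb R$, and therefore on the whole strip. At $z=i\pi$ we get $\langle\Delta^{1/2}\zeta,\eta^-_\varphi\rangle=\langle\zeta,\eta^+_\varphi\rangle$. Such $\zeta$ form a core for $\Delta^{1/2}$, so
$$\eta^-_\varphi\in\operatorname{dom}\Delta^{1/2},\qquad \Delta^{1/2}\eta^-_\varphi=\eta^+_\varphi.\tag{15}$$

**Step 3: vectors in $V_N+iV_N$.** Let $\varphi\in C_c^\infty(N)$ be real, and put $\eta=\eta^-_\varphi$ and $\eta'=J\eta^+_\varphi$. For $a\in N$, (14) and (15) give
$$J\Delta^{1/2}U(a)\eta=JU(\tau(a))\eta^+_\varphi=U(a)\eta'.$$
The operator $J\Delta^{1/2}$ is an antilinear involution of its domain. So $U(a)(\eta+\eta')$ and $U(a)\,i(\eta'-\eta)$ lie in $V$ for all $a\in N$. Since $N=N^{-1}$, it follows that $\eta^-_\varphi\in V_N+iV_N$.

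**Step 4: density.** Suppose $\zeta\in\mathcal H$ is orthogonal to $V_N+iV_N$, and let $\varphi\in C_c^\infty(N)$ be real. For small $s$, the translate $\varphi_{\exp sh}$ is still supported in $N$. By (14) and Step 3, $\langle\zeta,\Gamma_\varphi(s)\rangle=0$ for these $s$. By Schwarz reflection, $\langle\zeta,\Gamma_\varphi\rangle$ vanishes on the whole strip. In particular,
$$\int\varphi(g)\,\langle\zeta,\Phi(\gamma_g(i\pi/2))\rangle\,dg=0 .$$
Letting $\varphi$ concentrate at $e$ gives $\langle\zeta,\Phi(o)\rangle=0$.

This holds for every holomorphic $\Phi$ satisfying (6). By Proposition 3, $\zeta=0$. So $V_N$ is cyclic. It is standard because $V_N\subset V$. ∎

We now drop the assumptions of §2.1. The equivalence between regularity and the existence of nets is due to Beltiţă and Neeb [BN25]. Theorem A makes the existence unconditional.

**Corollary 5.** *For every $h$-pair there is an isotone, $U$-covariant family of closed real subspaces $\mathsf H(O)$, indexed by the open sets $O\subset G$, such that:*

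* *$\mathsf H(O)$ is cyclic whenever $O\neq\emptyset$ (Reeh–Schlieder);*
* *$\mathsf H(W)=V$ for a connected open set $W$ with $\exp(\mathbb Rh)W=W$ (Bisognano–Wichmann).*

*The set $W$ can be chosen independently of the $h$-pair.*

*Proof.* Take $N$ in Theorem A open, connected and symmetric. Let $\mathsf H(O)$ be the closed real span of $U(O)V_N$, and put $W=\exp(\mathbb Rh)N$. Isotony, covariance and cyclicity are immediate. The subspace $\mathsf H(W)\subset V$ is cyclic and invariant under $\Delta^{i\mathbb R}$. Such a subspace equals $V$ ([Lo]; see [MN21, §4.1]). ∎

## 6. Proof of Theorem C

**(a)** Let $\mathfrak k$ be the subalgebra generated by $\mathfrak g_1+\mathfrak g_{-1}$. It is an ideal, and $\mathfrak g=\mathfrak k+\mathfrak g_0$. The hypothesis gives $\mathfrak g_{\pm1}\subset\mathfrak r$, and hence $\mathfrak g_{\pm1}=[h,\mathfrak g_{\pm1}]\subset[\mathfrak g,\mathfrak r]$. So $\mathfrak k$ is nilpotent, say of class $l_0$.

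The free Lie algebra on the vector space $\mathfrak g_1\oplus\mathfrak g_{-1}$ is graded both by bracket length and by $h$-weight. Let $\mathfrak f$ be its quotient by the ideal generated by all homogeneous elements of length greater than $l_0$ or of weight outside $\{-1,0,1\}$. Then $\mathfrak f$ is finite-dimensional, nilpotent and bigraded, and it maps onto $\mathfrak k$.

Form $\mathfrak f\rtimes\mathbb Rh'$, where $h'$ acts by the weight. Then $h'$ is an Euler element. Let $G'=F\rtimes\mathbb R$ be the corresponding simply connected group. Sending $h'$ to $h$ gives a homomorphism $j:G'\to G$. For $s>0$, let $\delta_s$ be the automorphism of $G'$ whose differential fixes $h'$ and multiplies elements of length $l$ by $s^l$.

Each $(U\circ j\circ\delta_s,J)$ is an $h'$-pair with the same standard subspace $V$. Theorem A provides a single neighbourhood $N'\subset G'$ for all these pairs. So $V_{j(\delta_sN')}$ is standard for every $s>0$. Every compact set $\Omega'\subset F$ lies in $\delta_sN'$ for large $s$. Hence $V_{j(\Omega')}$ is cyclic.

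Let $G_0$ be the integral subgroup with Lie algebra $\mathfrak g_0$. The group $U(G_0)$ commutes with $J$ and $\Delta$, so it preserves $V$. The map $F\times G_0\to G$, $(f,g)\mapsto j(f)g$, is a surjective submersion. So every compact $\Omega\subset G$ lies in $j(\Omega')G_0$ for some compact $\Omega'\subset F$. Then $V_\Omega\supset V_{j(\Omega')}$ is cyclic. It lies in a translate of $V$, so it is standard.

**(b)** A completely reducible group of automorphisms of $\mathfrak g$ preserves some Levi complement [Mo]. So there is an $\operatorname{ad}h$-invariant Levi complement $\mathfrak l$. Derivations of $\mathfrak l$ are inner, so $h=h_1+h_2$ with $h_1\in\mathfrak l$ and $[h_2,\mathfrak l]=0$. Both $h_1$ and $h_2$ lie in $\mathfrak g_0$. Also $h_1\ne0$, because $[h,\mathfrak g]\not\subset\mathfrak r$.

The element $h_1$ is hyperbolic in $\mathfrak l$. It therefore lies in a maximal split abelian subspace $\mathfrak a\subset\mathfrak l$. The Weyl group $\mathcal W$ fixes no non-zero vector of $\mathfrak a$, so
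$$\sum_{w\in\mathcal W}wh_1=0.\tag{16}$$
Let $\Omega=\{k_w:w\in\mathcal W\}$ be a set of representatives in $\langle\exp\mathfrak l\rangle$. Define $\Delta_1,\Delta_2$ from $h_1,h_2$ as $\Delta$ was defined from $h$.

The group $U(\exp\mathbb Rh_2)$ commutes with $J$, $\Delta$ and all $U(k_w)$, so it preserves $V_\Omega$. Average this group against real Schwartz functions with compactly supported Fourier transform. This shows that the vectors $\eta\in V_\Omega$ with bounded spectral support for $\log\Delta_2$ are dense in $V_\Omega$.

Fix such an $\eta$, and put $\eta_w=U(k_w)^{-1}\eta\in V$. Then
$$J\Delta_1^{1/2}\Delta_2^{1/4}\eta_w=J\Delta_2^{-1/4}\Delta^{1/2}\eta_w=\Delta_2^{1/4}\eta_w .$$
So $\tilde\eta=\Delta_2^{1/4}\eta$ satisfies $\|\Delta_1^{1/2}U(k_w)^{-1}\tilde\eta\|=\|\tilde\eta\|$ for all $w$.

Let $m$ be the spectral measure of $\tilde\eta$ on $\mathfrak a^*$ for the abelian group $U(\exp\mathfrak a)$. We parametrize it so that $U(k_w)\Delta_1U(k_w)^{-1}$ corresponds to the function $\lambda\mapsto e^{\lambda(wh_1)}$. Then
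$$\int_{\mathfrak a^*}\Big(\frac1{|\mathcal W|}\sum_we^{\lambda(wh_1)}-1\Big)\,dm(\lambda)=0 .$$
By (16) and strict convexity of the exponential, the integrand is non-negative and vanishes only where all $\lambda(wh_1)$ are zero. Hence $\Delta_1\tilde\eta=\tilde\eta$, and so $\Delta_1\eta=\eta$.

Thus $U(\exp\mathbb Rh_1)$ fixes $V_\Omega$ pointwise. If $V_\Omega$ were cyclic, $\ker U$ would contain $\exp\mathbb Rh_1$ and would not be discrete. ∎
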